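\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[scale=0.72]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\intt}{int}

\title{A short proof that Reuleaux polyhedra with elliptic edges have constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mercado-Flores and Rold\'an-Pensado replace the edges of a Reuleaux polyhedron by elliptic arcs. They show that the unit balls centered on these arcs intersect in a body of constant width with all the symmetries of the polyhedron. We give a short elementary proof of their full theorem by writing down the support point of the body in every direction. The proof uses neither Meissner surgery nor the theory of diametrically complete sets.
\end{abstract}

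\maketitle

\section{The theorem}

For $S\subset\R^3$, let $\B(S)$ be the intersection of the closed unit balls centered at the points of $S$. A \emph{Reuleaux polyhedron} is a standard ball polyhedron $R=\B(V)$ whose vertex set is $V$ itself. Here \emph{standard} means that two faces meet in at most one edge or one vertex. The set $V$ has diameter one. We use only the following basic structure \cite[Sections 2--3]{MR}.
\begin{itemize}
\item The boundary $\partial R$ is the union of the faces $F_v=\{p\in R:|p-v|=1\}$, $v\in V$, each bounded by a cycle of edges. An edge is a circular arc joining two vertices. Its other points lie on exactly two faces. A boundary point on no edge lies on exactly one face.
\item Edges come in dual pairs. If $e$ joins $A_-,A_+$ and lies on $F_{B_-}\cap F_{B_+}$, then $e^*$ joins $B_-,B_+$ and lies on $F_{A_-}\cap F_{A_+}$.
\end{itemize}

For such a pair, the four distances $|A_\varepsilon-B_\delta|$ equal one. Put $a=|A_+-A_-|\le1$ and $b=|B_+-B_-|\le1$. Define $c,d\in(0,1)$, $t_0\in(0,\pi/4]$ and $h$ by
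\[
c^2+d^2=1,\qquad c\sin t_0=a/2,\qquad d\sin t_0=b/2,\qquad h=\cos t_0 .
\]
Choose Cartesian coordinates $(x,y,z)$ in which
\begin{equation}\label{frame}
A_\pm=(\pm a/2,\,0,\,hc^2),\qquad B_\pm=(0,\,\pm b/2,\,-hd^2).
\end{equation}
The \emph{elliptic arcs} of the pair are
\[
\gamma_e(t)=(c\sin t,\,0,\,c^2\cos t),\qquad
\gamma_{e^*}(t)=(0,\,d\sin t,\,-d^2\cos t),\qquad |t|\le t_0 .
\]
They have the same endpoints as $e$ and $e^*$. The coordinates are determined by $e$ up to the signs of $x$ and $y$, and starting from $e^*$ gives the coordinates $(y,x,-z)$. So the arcs, as sets, do not depend on any choice. Let
\[
\Gamma=\bigcup_e\gamma_e,\qquad \E=\B(\Gamma).
\]
A boundary point is \emph{smooth} if it has a unique supporting plane.

\begin{theorem}[Mercado-Flores and Rold\'an-Pensado {\cite[Theorem 1.1]{MFRP}}]
For every Reuleaux polyhedron $R$:
\begin{enumerate}
\item[(i)] $\E$ has constant width one;
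\item[(ii)] $V\subset\Gamma\subset\partial\E$ and $\E\subset R$;
\item[(iii)] all points of $\partial\E\setminus\Gamma$ and all midpoints $\gamma_e(0)$ are smooth;
\item[(iv)] every diameter of $\E$ has an endpoint in $\Gamma$;
\item[(v)] every isometry preserving $R$ preserves $\E$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For the Reuleaux tetrahedron, $\E$ was found by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} as a projection of a four-dimensional body. Mercado-Flores, Raggi and Rold\'an-Pensado \cite{MRR} described it by six elliptic arcs.

To our knowledge, the only proof of the general theorem is that of \cite{MFRP}. It imports three results:
\begin{itemize}
\item Meissner polyhedra have diameter one \cite{MR,Hynd};
\item the regions removed by Meissner surgery are disjoint and have prescribed positions \cite{MR,Hynd};
\item a convex body $L$ with $L=\B(L)$ has constant width one.
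\end{itemize}
It then compares each elliptic arc with the Reuleaux and Meissner arcs, proves a smoothness criterion for intersections of infinitely many balls, and solves a farthest-point problem on the ellipse. Constant width is deduced from smoothness.

\subsection*{What is new}
The new contribution is the proof, which uses none of these ingredients. We cut the sphere of directions into pieces. On each piece we take the support points of $R$, or those of the body defined by a single pair of arcs. A telescoping argument shows that these points form a set of diameter one, so arcs from different pairs never have to be compared directly. Constant width follows at once, and smoothness is a short consequence. Section~\ref{more} shows that the argument also gives the support function of $\E$ and reproves that Meissner polyhedra have constant width.

Some ingredients are known, and we prove them all. The computation in Lemma~\ref{pin} is standard; see Swanepoel \cite[Lemma 3]{Swa}. Identity \eqref{dist} is from \cite{MFRP}. The partition in Lemma~\ref{tile} was found by Bogosel \cite[Section 3.1]{Bog}, who read it off a Meissner polyhedron in order to compute surface area. We derive it from $R$ itself, cutting faces along geodesics as in \cite{MR}. Describing a body of constant width by a map on the sphere is classical; see for instance \cite{BLO}.

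\section{Three lemmas}

A nonempty intersection $K$ of unit balls is compact and strictly convex. So for each $u\ne0$ there is a unique \emph{support point} $\sigma_K(u)$ maximizing $u\cdot p$ over $p\in K$. The outer normals of $K$ at $p$ are the vectors $u$ with $\sigma_K(u)=p$. Together with $0$, they form a convex cone.

Let $S$ have diameter one. For $p\in S$, let $N_S(p)$ be the convex cone generated by the vectors $p-q$ with $q\in S$ and $|p-q|=1$. We say that $S$ \emph{pins} a unit vector $u$ if $u$ or $-u$ lies in $N_S(p)$ for some $p\in S$.

\begin{lemma}\label{pin}
Let $S$ have diameter one and let $K=\B(S)$. For every unit vector $u\in N_S(p)$,
\[
\sigma_K(u)=p,\qquad \sigma_K(-u)=p-u .
\]
\end{lemma}

\begin{proof}
Write $u=\sum\lambda_iu_i$, where $\lambda_i\ge0$, $|u_i|=1$ and $p-u_i\in S$. We have $p\in K$, and $K$ lies in the unit ball about $p-u_i$. So each $u_i$ is an outer normal at $p$, and hence so is $u$.

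For $s\in S$ and a unit vector $w$, the inequality $|p-w-s|\le1$ is equivalent to
\[
2w\cdot(p-s)\ge|p-s|^2 .
\]
This holds for each $w=u_i$. Since $\sum\lambda_i\ge|u|=1$, it holds for $w=u$. Thus $p-u\in K$. As $K$ lies in the unit ball about $p$, this point is $\sigma_K(-u)$.
\end{proof}

For an edge $e$, let $C_e$ be the convex cone generated by the four vectors $A_\varepsilon-B_\delta$. Then $C_{e^*}=-C_e$. In the coordinates \eqref{frame}, $C_e$ is the cone over the rectangle
\[
Q=\{(x,y,h):|x|\le a/2,\ |y|\le b/2\}.
\]

\begin{lemma}\label{pair}
The set $S_e=\gamma_e\cup\gamma_{e^*}$ has diameter one and pins every unit vector $u\in C_e$. More precisely, $u\in N_{S_e}(\gamma_e(t))$ or $-u\in N_{S_e}(\gamma_{e^*}(t))$ for some $t$, with $t\neq0$ unless $u=(0,0,1)$.
\end{lemma}

\begin{proof}
The arc $\gamma_e$ is the image of the circular arc $(c\sin t,0,c\cos t)$, $|t|\le t_0$, under the contraction $z\mapsto cz$. So its diameter is at most $2c\sin t_0=a\le1$, and similarly for $\gamma_{e^*}$. Using $c^2+d^2=1$, we also get
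\begin{equation}\label{dist}
\begin{aligned}
|\gamma_e(t)-\gamma_{e^*}(s)|^2
&=c^2\sin^2t+d^2\sin^2s+(c^2\cos t+d^2\cos s)^2\\
&=1-c^2d^2(\cos t-\cos s)^2 .
\end{aligned}
\end{equation}
Hence $S_e$ has diameter one.

For $0\le t\le t_0$, consider the four unit vectors
\[
\gamma_e(\varepsilon t)-\gamma_{e^*}(\delta t)=(\varepsilon c\sin t,\,-\delta d\sin t,\,\cos t),\qquad \varepsilon,\delta=\pm1 .
\]
Their rays meet the plane $z=h$ in the corners of a rectangle $Q_t$, which is $Q$ scaled about its center by $\tan t/\tan t_0$. The sides of the rectangles $Q_t$ therefore cover $Q$, with $Q_0$ reduced to the center. A side of $Q_t$ joins two corners with the same $\varepsilon$ or the same $\delta$. In the first case it lies in $N_{S_e}(\gamma_e(\varepsilon t))$, and in the second it lies in $-N_{S_e}(\gamma_{e^*}(\delta t))$.
\end{proof}

\begin{lemma}\label{tile}
The cones $C_e$ have pairwise disjoint interiors, and $V$ pins every unit vector that lies in none of them.
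\end{lemma}

\begin{proof}
Since $R$ is an intersection of finitely many balls and has interior points, the Lagrange multiplier rule applies: its cone of outer normals at $p$ is generated by the vectors $p-v$ with $p\in F_v$.

Each face $F_v$ is an intersection of caps smaller than hemispheres, so central projection from $v$ makes it a plane convex region. Join the endpoints of each of its edges by the shortest geodesic, which projects to a chord. These chords cut $F_v$ into the polygon $P_v$ spanned by its vertices and one sliver along each edge. Let $W_e$ be the union of the open edge $e$ and the two open slivers along it. The sets $W_e$ are pairwise disjoint, and together with the closed polygons $P_v$ they cover $\partial R$. We claim that
\begin{equation}\label{claim}
\sigma_R(u)\in W_e\iff u\in\intt C_e .
\end{equation}

Use the coordinates \eqref{frame}. The edge $e$ lies in the plane $y=0$, on the circle with center $m=(0,0,-hd^2)$ and radius $r=\sqrt{1-b^2/4}=\sqrt{a^2/4+h^2}$. It is the shorter arc from $A_-$ to $A_+$, because it stays within distance $1<2r$ of $A_+$. So the open edge consists of the points
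\[
p(x)=m+\frac{r}{\sqrt{x^2+h^2}}\,(x,0,h),\qquad |x|<a/2 .
\]
The vector $p(x)-B_\mp$ is a positive multiple of $(x,\pm g(x),h)$, where
\[
g(x)=\frac b{2r}\sqrt{x^2+h^2}.
\]
The function $g$ is positive and strictly convex, and $g(\pm a/2)=b/2$.

Represent each normal by the point where its ray meets the plane $z=h$. The normals along the open edge then fill the region $|x|<a/2$, $|y|\le g(x)$. Seen from $B_\mp$, the edge is the curve $y=\pm g(x)$ and its chord lies on $y=\pm b/2$. So the normals along the two slivers fill the region $g(x)<|y|<b/2$. These regions together form the interior of $Q$, which proves \eqref{claim}.

By \eqref{claim}, the interiors of the cones are disjoint. If a unit vector $u$ lies in no $C_e$, then $p=\sigma_R(u)$ lies in no $W_e$. If $p$ is a vertex, then $u\in N_V(p)$. Otherwise $p$ lies in some $P_v$ and on no edge, so $u=p-v\in-N_V(v)$.
\end{proof}

\section{Proof of the theorem}

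\subsection*{Step 1: gluing support points}
Let $M_e=M_{e^*}=\B(S_e)$. By Lemma~\ref{tile} we may define, for $u\ne0$,
\[
\sigma(u)=
\begin{cases}
\sigma_{M_e}(u)&\text{if }u\in\intt C_e,\\
\sigma_R(u)&\text{if $u$ lies in no }\intt C_e .
\end{cases}
\]
A unit vector $u\in\partial C_e$ lies in no $\intt C_f$. It is pinned by $\{A_\pm,B_\pm\}$, which is a subset of both $V$ and $S_e$, so Lemma~\ref{pin} gives $\sigma_R(u)=\sigma_{M_e}(u)$. Hence $\sigma=\sigma_{M_e}$ on the whole closed cone $C_e$, and likewise on $-C_e=C_{e^*}$.

The three lemmas now give, for every unit vector $u$,
\begin{equation}\label{anti}
\sigma(u)-\sigma(-u)=u,\qquad\text{and at least one of }\sigma(u),\ \sigma(-u)\text{ lies in }\Gamma .
\end{equation}
Moreover, $\gamma_e(t)=\sigma(u)$ for $u=\gamma_e(t)-\gamma_{e^*}(t)\in C_e$. So the image $\Sigma$ of $\sigma$ contains $\Gamma$.

\subsection*{Step 2: telescoping}
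We show that
\begin{equation}\label{mono}
u\cdot\sigma(w)\le u\cdot\sigma(u)\qquad\text{for all unit vectors }u,w .
\end{equation}
For $w=-u$ this follows from \eqref{anti}. Otherwise the segment $n_t=(1-t)w+tu$, $0\le t\le1$, avoids the origin. Cut it at the finitely many points where it enters or leaves one of the convex sets $\intt C_e$.

On each closed piece $[n_s,n_t]$, $s<t$, the map $\sigma$ agrees with $\sigma_K$ for a single body $K$, namely $R$ or some $M_e$. So $\Delta=\sigma(n_t)-\sigma(n_s)$ satisfies
\[
n_s\cdot\Delta\le0\le n_t\cdot\Delta .
\]
The function $\tau\mapsto n_\tau\cdot\Delta$ is affine and $s<t\le1$, so $u\cdot\Delta=n_1\cdot\Delta\ge0$. Summing over the pieces gives \eqref{mono}.

\subsection*{Step 3: parts (i), (ii) and (iv)}
For $p,q\in\Sigma$ and any unit vector $u$, \eqref{anti} and \eqref{mono} give
\[
u\cdot(p-q)\le u\cdot(\sigma(u)-\sigma(-u))=1 .
\]
So $\Sigma$ has diameter at most one. Since $\Gamma\subset\Sigma$, this gives $\Sigma\subset\B(\Gamma)=\E$.

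On the other hand, $\Gamma$ contains $V$ and every $S_e$, so $\E$ is contained in $R$ and in every $M_e$. Thus $\sigma(u)$ is a point of $\E$ that is the support point, in direction $u$, of a body containing $\E$. Therefore
\[
\sigma=\sigma_\E .
\]
Now \eqref{anti} gives (i), and $\Gamma\subset\Sigma\subset\partial\E$ completes (ii). By (i), $\E$ has diameter one. If $p,q\in\E$ and $u=p-q$ is a unit vector, then $u\cdot(p-q)$ equals the width, so $p=\sigma(u)$ and $q=\sigma(-u)$. Hence \eqref{anti} gives (iv).

\subsection*{Step 4: parts (iii) and (v)}
Suppose that $p\in\partial\E$ is not smooth. Any two of its unit normals are joined by a great-circle arc of unit normals, since by (i) they are not opposite. For each unit normal $u$ at $p$ we have $\sigma(u)=p$ and $\sigma(-u)=p-u$.

If $p\notin\Gamma$, then \eqref{anti} puts all these points $p-u$ in $\Gamma$, so $\Gamma$ contains a circular arc. This is impossible, because $\Gamma$ lies on finitely many ellipses, none of which is a circle.

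If $p=\gamma_e(0)$, then one normal at $p$ is $(0,0,1)\in\intt C_e$, so a second unit normal $u$ lies in $C_e$. By Lemmas~\ref{pin} and~\ref{pair}, $p=\gamma_e(t)$ or $p-u=\gamma_{e^*}(t)$ for some $t\ne0$. The first is false, and the second contradicts \eqref{dist}. This proves (iii).

Finally, an isometry preserving $R$ permutes its dual pairs of edges. The arcs of a pair are determined by the pair, so the isometry preserves $\Gamma$ and hence $\E$. This proves (v). \qed

\section{By-products}\label{more}

\subsection*{The singular set}
For $t\neq0$, the point $\gamma_e(t)$ has the two distinct unit normals $\gamma_e(t)-\gamma_{e^*}(\pm t)$. So (iii) lists all the smooth points, which recovers \cite[Proposition 5.2]{MFRP}.

\subsection*{The support function}
For $u=(x,y,z)\in C_e$, the parameter $t$ in Lemma~\ref{pair} satisfies $\tan t=x/(cz)$ in the first case and $\tan t=-y/(dz)$ in the second. Substituting in $u\cdot\sigma(u)$ gives, for unit vectors $u$,
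\[
\max_{p\in\E}u\cdot p=
\begin{cases}
u\cdot v&\text{if }u\in N_V(v),\\
1+u\cdot v&\text{if }-u\in N_V(v),\\
c\sqrt{x^2+c^2z^2}&\text{if }u\in C_e\text{ and }d|x|\ge c|y|,\\
1-d\sqrt{y^2+d^2z^2}&\text{if }u\in C_e\text{ and }d|x|\le c|y|.
\end{cases}
\]
The last two lines use the axes and origin of \eqref{frame}. For the tetrahedron this is, up to scale, the formula in \cite[Appendix A]{ABPR}.

\subsection*{Meissner and mixed bodies}
With $\Gamma=\bigcup_eS_e$, Steps 1--3 use only three properties of the sets $S_e=S_{e^*}$:
\begin{itemize}
\item $S_e$ has diameter one and contains $A_\pm$ and $B_\pm$;
\item $S_e$ pins every unit vector in $C_e$;
\item for each $p\in S_e$, the cone $N_{S_e}(p)$ contains a unit vector of $C_e\cup C_{e^*}$.
\end{itemize}
The set $e\cup\{B_-,B_+\}$ also has these properties. Its diameter is one because $e$ is the shorter arc. In the notation of Lemma~\ref{tile}, the points of $Q$ with $|y|\le g(x)$ lie in the cones $N_{S_e}(p)$, $p\in e$. The remaining points lie in the convex hulls of the curves $y=\pm g(x)$, hence in $-N_{S_e}(B_\mp)$.

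We may therefore make this choice for any collection of dual pairs, keep the elliptic arcs for the others, and still obtain constant width one. This covers the Meissner polyhedra of \cite{MR,Hynd} built on $R$ and the mixed bodies of \cite[Section 6.2]{MFRP}.

\end{document}
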